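\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\vtk}{V^{\otimes k}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Permutation twisted sectors by rescaling]
{Permutation twisted sectors for vertex operator algebras by rescaling
the cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be a $k$-cycle acting on the tensor power $\vtk$ of a vertex
operator algebra $V$. We give a short algebraic proof of the theorem of
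Barron, Dong and Mason which identifies weak, admissible and ordinary
$V$-modules with $g$-twisted $\vtk$-modules of the same kinds. In
cylindrical coordinates their operator $\Delta_k(z)$ becomes
$k^{-L[0]}$, and the twisted vertex operator of any pure tensor is a
product of $k$ untwisted ones. Neither the general change-of-coordinates
formula nor the theory of local systems is needed. The proof covers
products of $g$ with diagonal automorphisms at the same time, and we
deduce the results for arbitrary permutations.
\end{abstract}

\maketitle

\section{Introduction}

An orbifold model is assembled from twisted sectors, that is, from
twisted modules for a vertex operator algebra. Such modules were first
obtained from lattices \cite{Le}, \cite{FLM}. For permutation orbifolds,
which physicists had studied in \cite{BHS} and \cite{Ba} among other
places, the twisted sectors were found in complete generality by Barron,
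Dong and Mason \cite{BDM}.

Their main theorem is the subject of this paper. Let $V$ be any vertex
operator algebra and let $g=(12\cdots k)$ act on $\vtk$. The theorem
says that each weak $V$-module $(M,Y_M)$ has a unique weak $g$-twisted
$\vtk$-module structure with
\[
Y_g(u\otimes\one\otimes\cdots\otimes\one,z)=Y_M(\Delta_k(z)u,z^{1/k}),
\]
where $\Delta_k(z)$ is the operator \eqref{Delta} below. It says further
that this is an isomorphism between the two categories of weak modules,
under which irreducible, admissible and ordinary modules correspond. We
prove all of this in Theorems \ref{main1} and \ref{main2}, with no
additional hypothesis on $V$ or $M$.

We first recall the earlier approaches. The proof in \cite{BDM} derives
a conjugation formula and differential equations for $\Delta_k(z)$ from
Huang's theory of changes of coordinates \cite{H}. It then forms a
vertex algebra of twisted fields by Li's theory of local systems
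\cite{Li1}, and shows by $\delta$-function calculations that $\vtk$ maps
to this algebra. The inverse functor requires further calculations of
the same kind. Taking the conjugation formula as input, Li \cite{Li2}
related twisted modules to quasi-modules, and Dong, Xu and Yu \cite{DXY}
recovered the correspondence of irreducible admissible modules through
Zhu algebras. Gui \cite{G} gave a complex-analytic proof of the
construction, for graded modules with finite-dimensional homogeneous
subspaces, from the sewing and propagation of conformal blocks.

Our proof is motivated by two ideas. The first is the physicists'
picture of the twisted sector as one string of $k$ times the usual
length \cite{DMVV}. On the cylinder the map $z\mapsto z^{1/k}$ is just
$t\mapsto t/k$, so it ought to be implemented by $k^{-L[0]}$, where
$L[0]$ is Zhu's grading operator \cite{Z}. Indeed we find that
\[
\Delta_k(z)=z^{L(0)/k}\,k^{-L[0]}\,z^{-L(0)},
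\]
and all that we need about changes of coordinates follows from one
commutator. To use this we put the module axioms in cylindrical form.
That form is due to Doyon, Lepowsky and Milas \cite{DLM}, \cite{Do}, and
it underlies Li's $\phi$-coordinated modules \cite{Li3}. For its
relation to quasi-modules see \cite[Proposition 3.4]{CTY}.

The second idea is Gui's observation \cite{G} that the twisted vertex
operator of $u_1\otimes\cdots\otimes u_k$ is a $k$-point function
evaluated at the $k$-th roots of $z$. After clearing denominators this
makes sense on any weak module, and we take it as the definition.
Locality and associativity then follow by writing one product of $2k$
vertex operators in three orders. For the inverse functor it is enough
to notice that different tensor factors produce no poles.

What is new here is the reduction to $k^{-L[0]}$ and the resulting
direct verification in both directions. The known facts about the
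cylinder that we need (Proposition \ref{scale} and Lemma \ref{axioms})
are proved in full. From vertex operator algebra theory we assume only
tensor products and basic formal calculus \cite{FLM}, \cite{FHL}. No
result of \cite{BDM} is used.

Section 2 treats the operator $k^{-L[0]}$. The twisted sectors are
constructed in Section 3, and the construction is inverted in Section 4.
In these two sections we carry along an automorphism $\sigma$ of $V$,
since it adds no work. The theorem stated above is the case $\sigma=1$.
Section 5 passes to any $k$-cycle multiplied by a diagonal automorphism,
and Section 6 to any permutation.

\section{The operator $k^{-L[0]}$}

Let $(V,Y,\one,\omega)$ be a vertex operator algebra of central charge
$c$, and let $k$ be a positive integer. Put $h(x)=(1+x)\log(1+x)$.
Following \cite{Z}, set
\begin{align*}
Y[u,t]&=Y(e^{tL(0)}u,e^t-1)\in\Hom(V,V((t))),\\
L[0]&=\Res_x h(x)Y(\omega,x)=L(0)+\tfrac12L(1)-\tfrac16L(2)+\cdots .
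\end{align*}
The operator $L[0]-L(0)$ lowers weights, and the weights of $V$ are
bounded below. Hence $\bigoplus_{n\le p}V_n$ is killed by a finite
product of distinct factors $L[0]-n$ with $n\in\Z$. So $L[0]$ is
diagonalizable with integer eigenvalues, and we may define
\[
R=k^{-L[0]}.
\]
This operator is invertible, fixes $\one$, and commutes with the
automorphisms of $V$. Since $L[0]\omega=2\omega-\frac c{12}\one$, we
have
\begin{equation}\label{omega}
R\tilde\omega=k^{-2}\tilde\omega,\qquad\text{where }
\tilde\omega=\omega-\tfrac c{24}\one .
\end{equation}

\begin{prop}\label{scale}
For $u,v\in V$ we have $R\,Y[u,t]v=Y[Ru,t/k]Rv$.
\end{prop}

\begin{proof}
The commutator formula gives
\[
[L[0],Y(u,y)]=\Res_x h(y+x)\,Y(Y(\omega,x)u,y).
\]
For $y=e^t-1$ we have $h(y+x)=t(e^t+x)+e^th(e^{-t}x)$, so that
\[
\Res_x h(y+x)Y(\omega,x)
=t\bigl(e^tL(-1)+L(0)\bigr)+e^{tL(0)}L[0]e^{-tL(0)}.
\]
Replacing $u$ by $e^{tL(0)}u$ and using the $L(-1)$-derivative property,
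we obtain
\[
[L[0],Y[u,t]]=t\frac{d}{dt}Y[u,t]+Y[L[0]u,t].
\]
Thus if $u$ and $v$ have $L[0]$-eigenvalues $\lambda$ and $\mu$, the
coefficient of $t^m$ in $Y[u,t]v$ has eigenvalue $\lambda+\mu+m$. This
is the assertion.
\end{proof}

The operator of \cite{BDM} is
\begin{equation}\label{Delta}
\Delta_k(z)=\exp\Bigl(\sum_{j\ge1}a_jz^{-j/k}L(j)\Bigr)
k^{-L(0)}z^{(1/k-1)L(0)},
\end{equation}
where the rational numbers $a_j$ are determined by
\[
\exp\Bigl(-\sum_{j\ge1}a_jx^{j+1}\partial_x\Bigr)x=\frac{(1+x)^k-1}{k}.
\]
The next proposition serves only to show that our construction is the
same as theirs.

\begin{prop}\label{compare}
$\Delta_k(z)=z^{L(0)/k}R\,z^{-L(0)}$.
\end{prop}

\begin{proof}
As $z^{L(0)/k}L(j)z^{-L(0)/k}=z^{-j/k}L(j)$, we must show that
\begin{equation}\label{group}
\exp\Bigl(\sum_{j\ge1}a_jL(j)\Bigr)k^{-L(0)}=k^{-L[0]}.
\end{equation}
Fix $p$, and choose $m\ge1$ such that the $L(j)$ with $j\ge m$ vanish on
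the finite-dimensional space $\bigoplus_{n\le p}V_n$. Let $\mathcal G$
be the group of automorphisms $x\mapsto c_1x+\cdots+c_mx^m$ of
$\mathbb R[x]/(x^{m+1})$ with $c_1>0$. Its Lie algebra acts on our space
by $-x^{j+1}\partial_x\mapsto L(j)$. This action integrates to
$\mathcal G$, because $\mathcal G$ is connected and simply connected. So
it suffices to check \eqref{group} in $\mathcal G$.

There $k^{-L(0)}$ sends $x$ to $kx$, so the left side sends $x$ to
$(1+x)^k-1$. Also $-L[0]$ becomes $h(x)\partial_x$, which sends
$\log(1+x)$ to itself. Hence the right side multiplies $\log(1+x)$ by
$k$, and it too sends $x$ to $(1+x)^k-1$.
\end{proof}

\section{The twisted sector for a cyclic shift}

We begin with the definitions, in the conventions of \cite{BDM}. For
$s\in\C+\C t$, substituting $ze^s$ for $z$ always means replacing each
rational power $z^r$ by $e^{rs}z^r$.

Let $\sigma$ be an automorphism of $V$ with $\sigma^l=1$. A \emph{weak
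$\sigma$-twisted $V$-module} is a vector space $M$ with a linear map
$u\mapsto Y_M(u,z)=\sum_m u_mz^{-m-1}$ from $V$ to
$\Hom(M,M((z^{1/l})))$, subject to three axioms. The first two are
$Y_M(\one,z)=1$ and $Y_M(\sigma u,z)=Y_M(u,ze^{2\pi i})$. The third is
the twisted Jacobi identity: if $\sigma u=e^{-2\pi ir/l}u$, then
\begin{multline}\label{jacobi}
z_0^{-1}\delta\Bigl(\frac{x-y}{z_0}\Bigr)Y_M(u,x)Y_M(v,y)
-z_0^{-1}\delta\Bigl(\frac{y-x}{-z_0}\Bigr)Y_M(v,y)Y_M(u,x)\\
=K_r\,Y_M(Y(u,z_0)v,y),
\end{multline}
where (see \cite[Proposition 8.8.22]{FLM} for the second equality)
\[
K_r=y^{-1}\Bigl(\frac{x-z_0}{y}\Bigr)^{-r/l}
\delta\Bigl(\frac{x-z_0}{y}\Bigr)
=x^{-1}\Bigl(\frac{y+z_0}{x}\Bigr)^{r/l}
\delta\Bigl(\frac{y+z_0}{x}\Bigr).
\]

The module is \emph{admissible} if it has a grading
$M=\bigoplus_{d\in\frac1l\N}M(d)$ in which $u_m$ has degree $\wt u-m-1$
for homogeneous $u$. It is \emph{ordinary} if it is the sum of
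finite-dimensional $L(0)$-eigenspaces $M_\lambda$, and for each
$\lambda$ we have $M_{\lambda+m/l}=0$ for all integers $m\ll0$.
Replacing $l$ by a multiple changes none of these three classes. (For
admissibility, split the finer grading into cosets of $\frac1l\Z$ and
shift each part.) We call $V$ \emph{$\sigma$-rational} if every
admissible $\sigma$-twisted module is a direct sum of irreducible ones.
The case $\sigma=1$ gives the untwisted notions.

We need a rule for evaluating products of vertex operators. Let
$F(x_1,\dots,x_m)$ be a series with coefficients in $\End M$ and
exponents in $\frac1l\Z$. Call $F$ \emph{bounded} if, for each $w\in M$,
the exponents of all the variables in $Fw$ are bounded below. Then $Fw$
has finitely many terms of each total degree, so we may substitute
$x_j=ye^{s_j}$ for any $s_j\in\C+\C t$. Likewise we may divide the
variables into groups and use one new variable for each group. In a
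product of bounded series, one for each group, this can be done factor
by factor.

More generally, suppose that $pF$ is bounded for some polynomial $p$
with $p(ye^{s_1},\dots,ye^{s_m})\ne0$. We then define
\begin{equation}\label{eval}
F\big|_{x_j=ye^{s_j}}
=\frac{(pF)(ye^{s_1},\dots,ye^{s_m})}{p(ye^{s_1},\dots,ye^{s_m})}
\in\Hom\bigl(M,M((y^{1/l}))((t))\bigr).
\end{equation}
The denominator is a nonzero element of the field $\C((y^{1/l}))((t))$.
Two choices $p$ and $p'$ give the same result, since each agrees with
$pp'$. It follows that evaluation respects sums and multiplication by
polynomials.

\begin{lem}[cf.\ \cite{DLM}, \cite{Do}]\label{axioms}
The formula $X(u,z)=Y_M(z^{L(0)}u,z)$ is a bijection between weak
$\sigma$-twisted $V$-module structures on $M$ and linear maps
$X\colon V\to\Hom(M,M((z^{1/l})))$ such that, for all $u,v\in V$,
\begin{gather}
X(\one,z)=1,\qquad X(\sigma u,z)=X(u,ze^{2\pi i}),\tag{X1}\\
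(x-y)^N[X(u,x),X(v,y)]=0\quad\text{for some }N\in\N,\tag{X2}\\
X(u,x)X(v,y)\big|_{x=ye^t}=X(Y[u,t]v,y).\tag{X3}
\end{gather}
\end{lem}

The left side of (X3) is defined: by (X2), either operator in
$(x-y)^NX(u,x)X(v,y)$ may be applied first, so this series is bounded.

\begin{proof}
Condition (X1) restates the first two axioms. Let $u,v$ be homogeneous,
with $\sigma u=e^{-2\pi ir/l}u$. Applying $\Res_{z_0}z_0^N$ to
\eqref{jacobi} for large $N$ gives (X2). It remains to show that, given
(X1) and (X2), the identity \eqref{jacobi} is equivalent to (X3).

Let $F(x,y)=(x-y)^NY_M(u,x)Y_M(v,y)$, with $N$ as in (X2). The
difference of the two $\delta$-expressions on the left of \eqref{jacobi}
is $K_0$. So $z_0^N$ times that side is $K_0F(x,y)$. This equals
$K_rF(y+z_0,y)$, because $x^{r/l}F$ contains only integral powers of
$x$. The factor $K_r$ can be cancelled, since its coefficient of
$x^{-1-r/l}$ is the invertible series $(y+z_0)^{r/l}$. Thus
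\eqref{jacobi} is equivalent to
\[
z_0^{-N}F(y+z_0,y)=Y_M(Y(u,z_0)v,y).
\]
Make the invertible substitution $z_0=y(e^t-1)$ and multiply by
$(ye^t)^{\wt u}y^{\wt v}$. Since
$y^{\wt u+\wt v}Y(u,ys)v=y^{L(0)}Y(u,s)v$, the result is (X3).
\end{proof}

From now on we describe modules by their maps $X$. Note that a grading
by $\frac1l\N$ is admissible exactly when the coefficient of $z^r$ in
$X(u,z)$ has degree $r$, for all $r$ and all $u\in V$.

Define an automorphism $g$ of $\vtk$ by
\begin{equation}\label{g}
g(u_1\otimes\cdots\otimes u_k)
=\sigma u_k\otimes u_1\otimes\cdots\otimes u_{k-1}.
\end{equation}
For $\sigma=1$ this is the cycle $(12\cdots k)$. We have
$g^k=\sigma^{\otimes k}$, so everything above applies to $(\vtk,g,kl)$
in place of $(V,\sigma,l)$. On $\vtk$ both $R$ and $Y[\,\cdot\,,t]$ act
factor by factor. We write $u^j$ for the tensor with $u$ in place $j$
and $\one$ elsewhere.

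Let $(M,X)$ be a weak $\sigma$-twisted $V$-module. For
$a=u_1\otimes\cdots\otimes u_k$ and $\bx=(x_1,\dots,x_k)$ put
\[
\Pi(a;\bx)=X(u_1,x_1)\cdots X(u_k,x_k),\qquad
D(\bx)=\prod_{j<m}(x_j-x_m),
\]
and extend $\Pi$ linearly in $a$. For large $N$ the operators in
$D^N\Pi(a;\bx)$ may be written in any order, so this series is bounded.
Let $\theta_j=2\pi i(j-1)/k$. Under $x_j=xe^{\theta_j}$ the polynomial
$D$ becomes a nonzero monomial. We may therefore define
\begin{equation}\label{construction}
Z(a,x)=\Pi(a;\bx)\big|_{x_j=xe^{\theta_j}},\qquad
X_g(a,z)=Z(Ra,z^{1/k}).
\end{equation}
Then $X_g$ is a linear map from $\vtk$ to $\Hom(M,M((z^{1/kl})))$. Since
$\Pi(u^1;\bx)=X(u,x_1)$, we have
\begin{equation}\label{first}
X_g(u^1,z)=X(Ru,z^{1/k}).
\end{equation}

\begin{lem}\label{Z}
For $a,b\in\vtk$ and large $N$ we have
\begin{gather}
Z(ga,x)=Z(a,xe^{2\pi i/k}),\label{Z1}\\
(x^k-y^k)^{kN}[Z(a,x),Z(b,y)]=0,\label{Z2}\\
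Z(a,x)Z(b,y)\big|_{x=ye^t}=Z(Y[a,t]b,y).\label{Z3}
\end{gather}
\end{lem}

\begin{proof}
Let $a=u_1\otimes\cdots\otimes u_k$ and $b=v_1\otimes\cdots\otimes v_k$,
and let $N$ be so large that (X2) holds for any two of these $2k$
vectors.

The right side of \eqref{Z1} is $\Pi(a;\bx)$ evaluated at
$x_j=xe^{\theta_{j+1}}$, where $\theta_{k+1}=2\pi i$. In
$D^N\Pi(a;\bx)$ move the last operator to the front. Replacing $x_k$ by
$x_ke^{2\pi i}$ leaves $D$ unchanged and turns that operator into
$X(\sigma u_k,x_k)$. This proves \eqref{Z1}.

Next put
\[
P(\bx,\by)=\Bigl(D(\bx)D(\by)\prod_{j,m=1}^k(x_j-y_m)\Bigr)^N,\qquad
G(\bx,\by)=P\,\Pi(a;\bx)\Pi(b;\by).
\]
The $2k$ operators in $G$ may be written in any order, and in particular
$G$ is bounded. Let a bar denote the substitution $x_j=xe^{\theta_j}$,
$y_j=ye^{\theta_j}$. Placing the operators of $a$ to the left of those
of $b$, and then to the right, we get
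\begin{equation}\label{orders}
\bar G=\bar P\,Z(a,x)Z(b,y)=\bar P\,Z(b,y)Z(a,x).
\end{equation}
As $\bar P$ is a nonzero monomial times $(x^k-y^k)^{kN}$, this proves
\eqref{Z2}.

Finally, use the order $u_1,v_1,\dots,u_k,v_k$. Then $G$ is a polynomial
times the product of the $k$ bounded series
$(x_j-y_j)^NX(u_j,x_j)X(v_j,y_j)$. Substituting $x_j=y_je^t$ and
applying (X3) to each of them gives
\[
G(\by e^t,\by)=P(\by e^t,\by)\,\Pi(Y[a,t]b;\by).
\]
On the right, the coefficient of each power of $t$ is a finite sum of
terms $q(\by)\Pi(a';\by)$, with $q$ a polynomial and $a'\in\vtk$. We may
therefore evaluate each coefficient at $y_j=ye^{\theta_j}$, and we
obtain
\[
\bar G(ye^t,y)=\bar P(ye^t,y)\,Z(Y[a,t]b,y).
\]
By \eqref{orders}, this is \eqref{Z3} with the choice $p=\bar P$ in
\eqref{eval}.
\end{proof}

Write $T(M,X)=(M,X_g)$ and $Y_g(a,z)=X_g(z^{-L(0)}a,z)$. We can now
prove the first half of the main theorem.

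\begin{thm}\label{main1}
If $M$ is a weak $\sigma$-twisted $V$-module, then $T(M)$ is a weak
$g$-twisted $\vtk$-module, and
$Y_g(u^1,z)=Y_M(\Delta_k(z)u,z^{1/k})$ for $u\in V$. Moreover:

(1) $M$ and $T(M)$ have the same submodules. In particular, one is
irreducible if and only if the other is.

(2) A grading of $M$ is admissible if and only if the grading
$T(M)(d/k)=M(d)$ is admissible for $T(M)$.

(3) $M$ is ordinary if and only if $T(M)$ is ordinary.
\end{thm}

\begin{proof}
Conditions (X1) and (X2) for $X_g$ follow from \eqref{first}, \eqref{Z1}
and \eqref{Z2}. By \eqref{Z3} and Proposition \ref{scale},
\[
X_g(a,x)X_g(b,y)\big|_{x=ye^t}=Z(Y[Ra,t/k]Rb,y^{1/k})=X_g(Y[a,t]b,y),
\]
which is (X3). So $T(M)$ is a weak $g$-twisted module by Lemma
\ref{axioms}. The formula for $Y_g(u^1,z)$ follows from \eqref{first}
and Proposition \ref{compare}.

A subspace stable under $X$ is stable under $X_g$ by
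\eqref{construction}, and the converse holds by \eqref{first}. This
proves (1).

Suppose that the coefficient of $x^r$ in every $X(u,x)$ has degree $r$.
Since $D$ is homogeneous, the same is true of every $Z(a,x)$. So the
coefficient of $z^r$ in $X_g(a,z)$ has degree $kr$ on $M$, that is,
degree $r$ on $T(M)$. The converse again follows from \eqref{first}.
This proves (2).

By (X1), the series
$X_g(\tilde\omega^j,z)=X_g(g^{j-1}\tilde\omega^1,z)$ all have the same
constant term. By \eqref{omega} and \eqref{first} this term is
$k^{-2}(L(0)-c/24)$. Summing over $j$, we find that the weight operator
$L_g(0)$ of $T(M)$ satisfies
\[
L_g(0)-\frac{kc}{24}=\frac1k\Bigl(L(0)-\frac c{24}\Bigr),
\]
and (3) follows.
\end{proof}

\section{Recovering a $V$-module from a twisted $\vtk$-module}

Now let $(M,X_g)$ be any weak $g$-twisted $\vtk$-module. In view of
\eqref{first} we define $U(M,X_g)=(M,X)$ by
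\begin{equation}\label{inverse}
X(u,x)=X_g((R^{-1}u)^1,x^k)\in\Hom(M,M((x^{1/l}))),
\end{equation}
where $(x^k)^r$ means $x^{kr}$.

\begin{lem}\label{U}
$U(M)$ is a weak $\sigma$-twisted $V$-module.
\end{lem}

\begin{proof}
Condition (X1) follows from (X1) for $X_g$, since $g^ku^1=(\sigma u)^1$.
Given $u,v\in V$, put $a=(R^{-1}u)^1$ and $b=(R^{-1}v)^1$. The axioms
for $X_g$ show that $(x^k-y^k)^N[X(u,x),X(v,y)]=0$ for some $N$, and
that for every $j\in\Z$
\begin{equation}\label{roots}
X(u,x)X(v,y)\big|_{x=ye^{t+2\pi ij/k}}=X_g(Y[g^ja,kt]b,y^k).
\end{equation}
For $j=0$ the right side is $X(Y[u,t]v,y)$, by Proposition \ref{scale}.
This gives (X3).

It remains to replace $x^k-y^k$ by $x-y$ in the locality relation. Fix
$w\in M$ and set
\[
F=(x^k-y^k)^NX(u,x)X(v,y)w=(x^k-y^k)^NX(v,y)X(u,x)w.
\]
The exponents in $F$ are bounded below. So each homogeneous component of
$F$ has the form $y^df(\xi)$, where $f$ is a Laurent polynomial in
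$\xi=(x/y)^{1/l}$ with coefficients in $M$.

If $k\nmid j$, then $g^ja$ and $b$ lie in different tensor factors, so
\eqref{roots} contains no negative powers of $t$. By \eqref{eval},
$f(e^{2\pi ij/kl}e^{t/l})$ is then divisible by $t^N$. Thus $f$ vanishes
to order at least $N$ at every root of $(\xi^{kl}-1)/(\xi^l-1)$.
Dividing component by component, we get
\[
F=q^NH,\qquad q=\frac{x^k-y^k}{x-y}.
\]
The exponents in $H$ obey the same lower bounds as those in $F$, because
$q$ is prime to $x$ and $y$. We may therefore cancel $q^N$ in the vector
space $M((x^{1/l}))((y^{1/l}))$ over the field
$\C((x^{1/l}))((y^{1/l}))$, and likewise with $x$ and $y$ exchanged.
This gives
\[
(x-y)^NX(u,x)X(v,y)w=H=(x-y)^NX(v,y)X(u,x)w.
\]
As $N$ does not depend on $w$, (X2) holds.
\end{proof}

\begin{lem}\label{generate}
Let $\varphi\colon(M,X_g)\to(M',X_g')$ be a linear map between weak
$g$-twisted $\vtk$-modules. If $\varphi X_g(a,z)=X'_g(a,z)\varphi$ for
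all $a$ of the form $u^1$, then this holds for all $a\in\vtk$.
\end{lem}

\begin{proof}
The vectors $a$ with this property form a subspace $S$. By (X1) it is
stable under $g$, so it contains every $u^j$. By (X3), if $a,b\in S$
then all coefficients of $Y[a,t]b$ lie in $S$. If $b$ is a pure tensor
with $\one$ in place $j$, the constant term of $Y[u^j,t]b$ is obtained
from $b$ by putting $u$ in that place. Filling the places one at a time
shows that $S=\vtk$.
\end{proof}

\begin{thm}\label{main2}
The assignments $T$ and $U$, acting as the identity on linear maps, are
mutually inverse isomorphisms between the category of weak
$\sigma$-twisted $V$-modules and the category of weak $g$-twisted
$\vtk$-modules. Moreover:

(1) They restrict to isomorphisms between the categories of admissible
modules, and between the categories of ordinary modules.

(2) $V$ is $\sigma$-rational if and only if $\vtk$ is $g$-rational.
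\end{thm}

\begin{proof}
By \eqref{first} and \eqref{inverse} we have $UT(M)=M$. By the same
formulas, a $g$-twisted structure $X_g$ agrees on the vectors $u^1$ with
its image under $TU$. Lemma \ref{generate}, applied to the identity map,
shows that two $g$-twisted structures which agree on these vectors are
equal. So $T$ and $U$ are inverse on objects. By \eqref{first} and Lemma
\ref{generate}, a linear map is a homomorphism $M\to M'$ exactly when it
is a homomorphism $T(M)\to T(M')$. Since every weak $g$-twisted module
has the form $T(M)$, parts (1) and (2) follow from Theorem \ref{main1}.
\end{proof}

\section{Twisted sectors for a $k$-cycle times a diagonal automorphism}

Let $\rho$ be an automorphism of $\vtk$. Replacing $X_g(a,z)$ by
$X_g(\rho^{-1}a,z)$ turns (X1)--(X3) for $g$ into (X1)--(X3) for
$\rho g\rho^{-1}$. It does not change homomorphisms, submodules,
admissible gradings or the weight operator. Hence Theorem \ref{main2}
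carries over to every conjugate of $g$.

Let $\gamma$ be an automorphism of $V$ of finite order, acting
diagonally on $\vtk$.

\begin{cor}\label{cycle}
For any $k$-cycle $\pi\in S_k$, the categories of weak, admissible and
ordinary $\gamma^k$-twisted $V$-modules are isomorphic to the
corresponding categories of $\gamma\pi$-twisted $\vtk$-modules.
Irreducible modules correspond, and $V$ is $\gamma^k$-rational if and
only if $\vtk$ is $\gamma\pi$-rational.
\end{cor}

\begin{proof}
Take $\sigma=\gamma^k$ in \eqref{g}, and let
$\rho=1\otimes\gamma\otimes\cdots\otimes\gamma^{k-1}$. Then
$\rho g\rho^{-1}$ sends $u^j$ to $(\gamma u)^{j+1}$, with places counted
modulo $k$. So $\rho g\rho^{-1}=\gamma\,(12\cdots k)$, and a permutation
conjugates this to $\gamma\pi$.
\end{proof}

\section{Twisted sectors for permutations with several cycles}

The passage to several cycles rests on general facts about tensor
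products (cf.\ \cite[Section 4.7]{FHL} and \cite[Section 6]{BDM}). Let
$\sigma'$ and $\sigma''$ be automorphisms of finite order of vertex
operator algebras $V'$ and $V''$. In the next lemma, modules for $V'$,
$V''$ and $V'\otimes V''$ are twisted by $\sigma'$, $\sigma''$ and
$\sigma'\otimes\sigma''$, respectively.

\begin{lem}\label{tensor}
(1) If $M'$ and $M''$ are weak modules for $V'$ and $V''$, then
$M'\otimes M''$ is a weak module for $V'\otimes V''$. It is irreducible
(resp., admissible) if both factors are. It is ordinary if both factors
are ordinary with weights in finitely many cosets of $\Z$.

(2) If $V'$ is $\sigma'$-rational and $V''$ is $\sigma''$-rational, then
every admissible module for $V'\otimes V''$ is a direct sum of tensor
products of irreducible admissible modules.
\end{lem}

\begin{proof}
The operators $X'(u',z)\otimes X''(u'',z)$ satisfy (X1)--(X3) because
each factor does. Degrees and weights add. This proves (1), apart from
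irreducibility.

Let $A'$ and $A''$ be the free associative algebras on the modes of
bases of $V'$ and $V''$. On a weak module $W$ for $V'\otimes V''$, the
modes of $V'\otimes\one$ commute with those of $\one\otimes V''$, as one
sees by applying $\Res_{z_0}$ to \eqref{jacobi}. Thus $W$ is a module
for $A'\otimes A''$. By (X3), as in Lemma \ref{generate}, submodules and
homomorphisms are the same in both senses.

Since $A'$ has countable dimension, Dixmier's form of Schur's lemma
gives $\End_{A'}S=\C$ for every simple $A'$-module $S$. Hence, for any
$A''$-module $E$, the submodules of $S\otimes E$ are the spaces
$S\otimes E_0$ with $E_0$ a submodule of $E$. This proves
irreducibility.

In (2), an admissible module $W$ is admissible for $V'$ and for $V''$,
so it is semisimple over each. Therefore
$W=\bigoplus_S S\otimes\Hom_{A'}(S,W)$, where $S$ runs over the
isomorphism classes of irreducible admissible modules for $V'$.
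Evaluation at a nonzero vector of $S$ embeds $\Hom_{A'}(S,W)$ in $W$ as
an $A''$-module. So this space is a direct sum of irreducible admissible
modules for $V''$.
\end{proof}

Let $\pi\in S_k$ have cycles $\pi_1,\dots,\pi_p$ of lengths
$k_1,\dots,k_p$, fixed points included. Grouping the tensor factors by
cycles identifies $\vtk$ with
$V^{\otimes k_1}\otimes\cdots\otimes V^{\otimes k_p}$, and $\gamma\pi$
with $\gamma\pi_1\otimes\cdots\otimes\gamma\pi_p$. Let $T_j$ be the
functor of Corollary \ref{cycle} for $\gamma\pi_j$.

\begin{thm}\label{general}
Let $W_j$ be a weak $\gamma^{k_j}$-twisted $V$-module for $1\le j\le p$.
Then $W=T_1(W_1)\otimes\cdots\otimes T_p(W_p)$ is a weak
$\gamma\pi$-twisted $\vtk$-module. Moreover:

(1) $W$ is irreducible (resp., admissible) if every $W_j$ is.

(2) $W$ is ordinary if every $W_j$ is ordinary with weights in finitely
many cosets of $\Z$.

(3) If $V$ is $\gamma^{k_j}$-rational for every $j$, then $\vtk$ is
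$\gamma\pi$-rational, and each irreducible admissible
$\gamma\pi$-twisted module is isomorphic to some $W$ with all $W_j$
irreducible and admissible.
\end{thm}

\begin{proof}
Apply Corollary \ref{cycle} to each cycle, and then use Lemma
\ref{tensor} and induction on $p$.
\end{proof}

\begin{rem}
The condition on cosets in (2) is automatic for finitely generated
modules, and it is not needed when $p=1$. It is not stated in
\cite{BDM}, but for $p\ge2$ it cannot simply be omitted. Let $V$ be the
Heisenberg vertex operator algebra of rank one, and take $k=2$, $\pi=1$
and $\gamma=1$. Let $F_\lambda$ be a Fock module of lowest weight
$\lambda$. The modules $\bigoplus_{m\ge1}F_{m\sqrt2}$ and
$\bigoplus_{m\ge1}F_{-m\sqrt2}$ are ordinary, while the weight-zero
subspace of their tensor product is infinite-dimensional.
\end{rem}

\end{document}
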